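\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]

\title{A short proof that graphs without anticomplete cycles\\ have few induced paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em $s\mathcal{O}$-free} if, among any $s$ vertex-disjoint cycles in it, some two are joined by an edge.
Nguyen, Scott and Seymour proved that for fixed $s$, these graphs have only polynomially many induced paths, confirming
a conjecture of Le. Their proof is long, and relies on a difficult theorem of Bonamy et al.\ about meeting all cycles
with logarithmically many vertices.

We give a short proof that assumes only the Erd\H{o}s--P\'osa theorem. It has two steps. First, an $s\mathcal{O}$-free
graph with large cycle rank $r$ has a set of at most $r^{16}$ cycles, such that every subgraph including none of them has
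cycle rank at most $r^{9/10}$. Second, a path-splitting argument, devised by Le for cycles of length four, applies
equally well to this set of cycles, and the theorem follows by induction.
\end{abstract}

\section{Introduction}
All graphs are finite and simple, except for one multigraph in the proof of \ref{five}. We write $|G|$ for the number of
vertices of $G$, and paths are non-null. Two subgraphs of $G$ are {\em anticomplete} if they share no vertex and no edge of
$G$ joins them. For an integer $s\ge 1$, we call $G$ {\em $s\mathcal{O}$-free} if it does not have $s$ pairwise anticomplete
cycles. Our purpose is to give a simple proof of the following theorem of Nguyen, Scott and Seymour~\cite{NSS}.

\begin{thm}\label{main}
For each integer $s\ge 1$ there is a constant $c>0$ such that the number of induced paths in any $s\mathcal{O}$-free graph
$G$ is at most $|G|^c$.
\end{thm}

The case $s=2$ was conjectured by Ngoc Khang Le and, according to~\cite{BBD}, had been raised earlier by Raymond.
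One consequence of \ref{main} is that $s\mathcal{O}$-free graphs can be recognized in polynomial time for each fixed $s$.

The proof in~\cite{NSS} starts with an argument of Le, which reduces the problem to graphs with no cycle of length four.
By a theorem of Bonamy, Bonnet, D\'epr\'es, Esperet, Geniet, Hilaire, Thomass\'e and Wesolek~\cite{BBD}, there is then a set
$Z$ of $O(\log|G|)$ vertices meeting every cycle. Most of~\cite{NSS} is an analysis of how the forest $G\setminus Z$ attaches
to $Z$, showing that there are at most $|G|^{O(1)}2^{O(|Z|)}$ induced paths. Recently Chudnovsky, Reinald and
Thomass\'e~\cite{CRT} reproved the theorem of~\cite{BBD} and extended it from cycles to planar minors, using protrusion
reduction and theorems of Dvo\v{r}\'ak and Korhonen; this gives another route to the middle step. (The arXiv version
of~\cite{NSS} also reports an independent, unpublished proof for graphs with no cycle of length four, which we have not seen.)

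We need neither the logarithmic bound nor the analysis of the forest, and cycles of length four need no separate treatment.
The point is to use the right parameter. The {\em cycle rank} $\rho(G)$ is the least number of edges whose deletion from $G$
leaves a forest. We will prove the following, which implies \ref{main} because $\rho(G)\le |G|^2$.

\begin{thm}\label{rank}
For each integer $s\ge 1$ there is a constant $c>0$ with the following property. If $r\ge 2$ is an integer, $G$ is
$s\mathcal{O}$-free with $\rho(G)\le r$, and $a,b\in V(G)$, then at most $r^c$ induced paths of $G$ have ends $a,b$.
\end{thm}

Here is an outline, with $s$ fixed. Any $k$ disjoint cycles of $G$ must be joined by $\Omega(k^2)$ edges when $k$ is large,
and so $k=O(\sqrt r)$. By the Erd\H{o}s--P\'osa theorem, some set $Z$ of not much more than $\sqrt r$ vertices meets every
cycle. Let $\mathcal{C}$ be the set of cycles with at most four vertices in $Z$; there are only $r^{O(1)}$ of them. A subgraph
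that includes no member of $\mathcal{C}$ contracts to a graph on at most $|Z|$ vertices with girth at least five, and so
its cycle rank is at most $|Z|^{3/2}\le r^{9/10}$. Now follow an induced path from $a$ for as long as the part already
traversed is anticomplete to some member of $\mathcal{C}$. That part lies in one of $|\mathcal{C}|$ graphs that are
$(s-1)\mathcal{O}$-free. After a small gap, the remainder of the path lies in a subgraph, determined by what came before,
that includes no member of $\mathcal{C}$. Thus, at the cost of a factor $r^{O(1)}$, we can replace $r$ by $r^{9/10}$; and
when this is repeated, the exponents form a convergent geometric series.

Several of the ideas here are borrowed. The way we split a path is due to Le, and appears in~\cite[Section 2]{NSS}, with
the cycles of length four in the role of $\mathcal{C}$. Cycle rank was used as a measure of progress in~\cite{BBD}, where
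it is reduced by a constant factor at each step. The Erd\H{o}s--P\'osa theorem and multigraphs on $Z$ are both used
in~\cite{NSS}, for a different purpose. Counting the edges between disjoint cycles is a standard device (see~\cite{CRT},
for instance), and the bound for graphs of girth five is the classical count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.
What is new, as far as we know, is the choice of $\mathcal{C}$, and the observation that with this choice, iterating Le's
argument proves the whole theorem.

\section{Some facts about cycle rank}
It is clear from the definition that if $H$ is a subgraph of $G$, then $|E(H)|-|H|\le \rho(H)\le \rho(G)$.
We also need two standard facts about the cycle space.

\begin{thm}\label{basic}
Let $G$ be a graph.
\begin{itemize}
\item[{\rm (a)}] Let $R\subseteq E(G)$, where $G\setminus R$ is a forest. If two cycles of $G$, or two paths of $G$ with
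the same ends, contain the same edges of $R$, then they are equal.
\item[{\rm (b)}] Each vertex of $G$ is incident with at most $2\rho(G)$ edges that belong to cycles.
\end{itemize}
\end{thm}
\begin{proof}
In (a), the symmetric difference of the two edge sets forms a subgraph of the forest $G\setminus R$ with all degrees even,
and so it is empty. For (b), choose $R$ as in (a) with $|R|=\rho(G)$. By minimality, for each $e\in R$ there is a cycle
$C_e$ whose only edge in $R$ is $e$. The same parity argument shows that the edge set of any cycle $C$ is the symmetric
difference of the sets $E(C_e)$ with $e\in E(C)\cap R$. Hence every edge that belongs to a cycle belongs to one of the
$\rho(G)$ cycles $C_e$, and each of these has at most two edges incident with a given vertex.
\end{proof}

The next result is what makes the cycle rank drop.

\begin{thm}\label{five}
Let $H$ be a graph and let $Z\subseteq V(H)$. If every cycle of $H$ has at least five vertices in $Z$, then
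$\rho(H)\le |Z|^{3/2}$.
\end{thm}
\begin{proof}
Components disjoint from $Z$ are trees, and we may delete them. Then, growing outwards from $Z$ one vertex at a time, we
obtain a spanning forest $F$ of $H$ in which each component contains exactly one vertex of $Z$. Contract the edges of $F$,
keeping any loops and parallel edges. This gives a multigraph $J$ with vertex set $Z$ and edge set $E(H)\setminus E(F)$;
and so $\rho(H)\le |E(J)|$.

A cycle of $J$ of length $\ell\ge 1$ can be completed to a cycle of $H$ by adding paths in the corresponding $\ell$
components of $F$, and the resulting cycle has at most $\ell$ vertices in $Z$. Thus $J$ is simple and has no cycle of
length three or four, and so any two of its vertices are joined by at most one path of length one or two. Write $d(z)$ for
the degree of $z$ in $J$. Counting these paths, once in each direction, gives
\[
\sum_{z\in Z}d(z)^2=\sum_{z\in Z}d(z)+\sum_{z\in Z}d(z)(d(z)-1)\le |Z|^2.
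\]
By the Cauchy--Schwarz inequality, $2|E(J)|=\sum_{z\in Z} d(z)\le |Z|^{3/2}$, and \ref{five} follows.
\end{proof}

\section{Choosing a small set of cycles}
The one result that we quote without proof is the theorem of Erd\H{o}s and P\'osa~\cite{EP}:

\begin{thm}\label{EP}
There is a constant $\alpha>0$ such that for every integer $k\ge 0$, every graph without $k+1$ pairwise vertex-disjoint
cycles has a set of at most $\alpha k\log(k+1)$ vertices that meets every cycle.
\end{thm}

Together with the previous section, this yields:

\begin{thm}\label{family}
For each integer $s\ge 2$ there is an integer $r_0\ge 6$ with the following property. If $r\ge r_0$, and $G$ is
$s\mathcal{O}$-free with $\rho(G)\le r$, then there is a set $\mathcal{C}$ of at most $r^{16}$ cycles of $G$, such that
$\rho(H)\le r^{9/10}$ for every subgraph $H$ of $G$ that includes no member of $\mathcal{C}$.
\end{thm}
\begin{proof}
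With $\alpha$ as in \ref{EP}, choose $r_0\ge 6$ such that $\alpha s\sqrt r\log(s\sqrt r+1)\le r^{3/5}$ for all $r\ge r_0$.
Let $r$ and $G$ be as in the statement.

\bigskip
\noindent(1) {\em There exists $Z\subseteq V(G)$ with $|Z|\le r^{3/5}$ that meets every cycle of $G$.}

\bigskip
\noindent Take $k$ pairwise vertex-disjoint cycles of $G$, with $k$ maximum. By \ref{EP}, it is enough to show that
$k\le s\sqrt r$, and so we may assume that $k\ge s$. Let $m$ be the number of pairs of these cycles that are joined by
an edge. Any $s$ of the cycles include such a pair, and therefore
\[
m\ge \binom{k}{s}\Big/\binom{k-2}{s-2}=\frac{k(k-1)}{s(s-1)}\ge \frac{k^2}{s^2}.
\]
The $k$ cycles, together with one edge for each such pair, form a subgraph with $m$ more edges than vertices. Hence
$m\le \rho(G)\le r$, and so $k\le s\sqrt r$. Thus (1) holds.

\bigskip
Let $\mathcal{C}$ be the set of all cycles of $G$ with at most four vertices in $Z$.

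\bigskip
\noindent(2) {\em $|\mathcal{C}|\le r^{16}$.}

\bigskip
\noindent Let $R$ be the set of edges that have an end in $Z$ and belong to a cycle. Every cycle has an edge in $R$, so
$G\setminus R$ is a forest; and by \ref{basic}(b), $|R|\le 2r|Z|\le 2r^{8/5}\le r^2$, since $r\ge 6$. Each member of
$\mathcal{C}$ has between one and eight edges in $R$, and is determined by these edges, by \ref{basic}(a). Hence
$|\mathcal{C}|\le |R|^8\le r^{16}$. Thus (2) holds.

\bigskip
Finally, if a subgraph $H$ of $G$ includes no member of $\mathcal{C}$, then each of its cycles has at least five vertices in
$Z\cap V(H)$. By \ref{five} and (1), $\rho(H)\le |Z|^{3/2}\le r^{9/10}$, and \ref{family} follows.
\end{proof}

\section{Splitting the paths}
If $u,v$ are vertices of a path $P$, then $P[u,v]$ denotes the subpath with ends $u,v$. If $Q$ is a subgraph of $G$, then
$N[Q]$ denotes the set of vertices of $G$ that belong to $Q$ or have a neighbour in $Q$.

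\begin{proof}[Proof of \ref{rank}]
We argue by induction on $s$. When $s=1$ the graph is a forest, and $c=1$ works. So let $s\ge 2$, let $d$ be a constant
that works for $s-1$, let $r_0$ be as in \ref{family}, and set
\[
c=\max\{r_0,\,10(d+24)\}.
\]
We show that $c$ works for $s$ by a second induction, on $r$. Let $G,a,b$ be as in \ref{rank}, and choose
$R\subseteq E(G)$ with $|R|\le r$ such that $G\setminus R$ is a forest. By \ref{basic}(a), at most $2^r$ paths have ends
$a,b$, and $2^r\le r^c$ if $r\le r_0$. Thus we may assume that $r>r_0$. Let $\mathcal{C}$ be as in \ref{family}, and let $W$
consist of $a,b$ and the ends of the edges in $R$. Then $|W|\le 2r+2\le r^2$.

Let $P$ be an induced path with ends $a,b$, and let $w_1,\ldots,w_k$ be its vertices in $W$, in order, where $w_1=a$ and
$w_k=b$. For convenience, put $w_0=a$ and $w_{k+1}=w_{k+2}=b$. Choose $j\in\{1,\ldots,k\}$ minimum such that either $j=k$,
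or $P[a,w_j]$ is anticomplete to no member of $\mathcal{C}$. We call
\[
(u,v,x,y)=(w_{j-1},w_j,w_{j+1},w_{j+2})
\]
the {\em joint} of $P$; and we call $P[a,u]$ its {\em head} and $P[y,b]$ its {\em tail}. There are at most $|W|^4\le r^8$
possible joints. Fix one of them, $(u,v,x,y)$, and consider the paths $P$ with this joint.

\bigskip
\noindent(1) {\em There is at most one possibility for $P[u,y]$.}

\bigskip
\noindent Each of $P[u,v]$, $P[v,x]$, $P[x,y]$ is an induced path with no internal vertex in $W$, and we claim that such
a path is determined by its ends. This is clear if its ends are equal or adjacent. Otherwise each of its edges has an end
outside $W$ and so is not in $R$; and then it is the unique path of the forest $G\setminus R$ with those ends.
Thus (1) holds.

\bigskip
\noindent(2) {\em There are at most $r^{d+16}$ possibilities for the head.}

\bigskip
\noindent If $u=a$ there is only one. Otherwise $j\ge 2$, and by the minimality of $j$, the head is anticomplete to some
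$C\in \mathcal{C}$. It is therefore an induced path of $G\setminus N[C]$ with ends $a,u$. This graph has cycle rank at most
$r$; and it is $(s-1)\mathcal{O}$-free, since all its cycles are anticomplete to $C$. So each $C\in\mathcal{C}$ accounts for
at most $r^d$ heads, and $|\mathcal{C}|\le r^{16}$. Thus (2) holds.

\bigskip
\noindent(3) {\em Given the head, there are at most $r^{9c/10}$ possibilities for the tail.}

\bigskip
\noindent If $y=b$ there is only one. Otherwise $j+2<k$, and so $Q=P[a,v]$ is anticomplete to no member of $\mathcal{C}$.
By (1), the joint and the head determine $Q$, and hence they determine the $s\mathcal{O}$-free graph $H=G\setminus N[Q]$.
Since $H$ includes no member of $\mathcal{C}$, it has cycle rank at most $r'=\lfloor r^{9/10}\rfloor$; and $2\le r'<r$.
Now $P$ is induced and $x$ lies strictly between $v$ and $y$ on $P$, so the tail is anticomplete to $Q$. It is therefore an
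induced path of $H$ with ends $y,b$. By the induction on $r$, there are at most $(r')^c\le r^{9c/10}$ such paths.
Thus (3) holds.

\bigskip
Since $P$ is the union of its head, $P[u,y]$ and its tail, the number of induced paths with ends $a,b$ is at most
\[
r^8\cdot r^{d+16}\cdot r^{9c/10}\le r^c,
\]
because $d+24\le c/10$. This completes both inductions, and \ref{rank} follows.
\end{proof}

It remains to deduce \ref{main}, which we state again:

\begin{thm}\label{mainagain}
For each integer $s\ge 1$ there is a constant $c>0$ such that the number of induced paths in any $s\mathcal{O}$-free graph
$G$ is at most $|G|^c$.
\end{thm}
\begin{proof}
Let $c'$ be the constant given by \ref{rank}, and let $c=2c'+2$. The bound is trivial if $|G|\le 1$. Otherwise, \ref{rank}
with $r=|G|^2$ shows that there are at most $|G|^{2c'}$ induced paths with any given ends, and there are at most $|G|^2$
choices for the ends.
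\end{proof}

We remark that $r_0$ in \ref{family} can be taken to be polynomial in $s$, and so the proof gives \ref{main} with
$c=O(10^s)$. We have not tried to optimize this.

\end{document}
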